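\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\lin}[1]{\mathrm{L}(#1)}
\newcommand{\I}{\mathbb{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}

\title{\bf The limits of quantum hedging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molina and Watrous found a quantum test that can be passed with probability at
most $\cos^2(\pi/8)$, although one of two parallel copies can be passed with
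certainty. This paper determines how far such hedging can go. For one-round
tests we obtain the tight bound on the probability of failing all of $k$ tests,
and we show that a single test with a one-qubit question is optimal for perfect
hedging at every threshold. Passing one of two copies with certainty requires a
single-copy probability of at least $2\sqrt2-2$. It is also possible to pass a
majority with certainty, and even all copies but one, and for the latter goal we
find the exact requirement. With many rounds, $t$ of $k$ copies can be passed
with certainty at single-copy probabilities arbitrarily close to $t/k$, but
never at $t/k$ itself when $0<t<k$.
\end{abstract}

\section{Introduction}

Suppose that Alice tests Bob by sending him a quantum question, receiving a
quantum answer, and measuring that answer together with a register she has kept.
Call Bob's best probability of passing the \emph{value} of the test. Now let
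Alice run $k$ independent copies in parallel, and let Bob act on all of the
questions jointly. We say that the test can be \emph{hedged $t$ out of $k$} if
some strategy passes at least $t$ copies with certainty. Classically this is
impossible for $t\geq1$ unless the value is 1. Molina and Watrous \cite{MW}
discovered a quantum test of value $\cos^2(\pi/8)\approx0.854$ that can be hedged
1 out of 2.

Three questions arise from their example:
\begin{enumerate}
\item How small can the value of a test be if it can be hedged 1 out of $k$?
\item Which larger thresholds $t$ are possible? Can Bob be sure of a majority?
\item What changes if the test has several rounds?
\end{enumerate}
Arunachalam, Molina and Russo \cite{AMR} solved the 1 out of $k$ problem within a
two-parameter family of qubit tests. They observed that grouping copies handles
some thresholds $t\leq k/2$, and left open both arbitrary tests and general
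thresholds. Ganz and Sattath \cite{GS} found hedging in a coin-flipping protocol,
and asked whether there is such a protocol in which the fraction of wins that Bob
can guarantee tends to the optimal cheating probability. For arbitrary tests of
value $p$, Hornby \cite{Hornby} and Molina \cite{Molina} proved concentration
bounds for thresholds above $pk$. These do not restrict perfect hedging, for
which the only general constraint we know of in the literature is the trivial
one, $p\geq t/k$.

Let $p(t,k)$ be the infimum of the values of the one-round tests that can be
hedged $t$ out of $k$, with no restriction on dimensions or measurements. Our
answers are as follows.

For the first question, we prove that Bob fails all $k$ copies of any one-round
test of value $p$ with probability at least
\[
\max\left\{0,\;2\left(\frac{1+\sqrt{1-p}}{2}\right)^{k}-1\right\}^2 ,
\]
and that this is tight for all $p$ and $k$ (Theorem~\ref{thm:one}). In particular
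$p(1,2)=2\sqrt2-2\approx0.828$. The matching strategies come from \cite{AMR};
what is new is that no other test does better.

For the second question, we exhibit for each $p$ a test $G_p$ of value $p$ that
is \emph{universal}: if any one-round test of value at most $p$ can be hedged $t$
out of $k$, then so can $G_p$. Whether this happens is decided by an explicit
sum-of-squares identity on the Boolean cube (Theorem~\ref{thm:universal}). From
this we derive the exact value
\[
p(k-1,k)=\frac{4r_k}{(1+r_k)^2},\qquad\text{where $r_k\in(0,1)$ solves }
r^k+kr=k-1
\]
(Theorem~\ref{thm:allbutone}). For instance, a test of value about $0.936$ can be
hedged 2 out of 3. To our knowledge this is the first example of a guaranteed
majority, and we show that the tests of \cite{MW,AMR} never allow one. To a
gambler who is paid at even odds the distinction matters: one win in two returns
his stake, whereas two wins in three is a sure profit. For all other thresholds
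we determine both $p(t,k)$ and $1-p(t,k)$ to within absolute constant factors
(Theorem~\ref{thm:rate}).

For the third question, the trivial constraint turns out to be the right one. For
$0<t<k$ there are many-round tests with values arbitrarily close to $t/k$ that
can be hedged $t$ out of $k$ (Theorem~\ref{thm:many}), so that $0.854$ may be
replaced by any number above $1/2$. This construction rests on Mochon's weak coin
flipping \cite{Mochon}. On the other hand, for each fixed test of value
$p\in(0,1)$, the fraction Bob can guarantee is bounded away from $p$
(Theorem~\ref{thm:gap}). This answers the question of Ganz and Sattath in the
negative.

\section{Preliminaries}

All spaces are finite-dimensional complex Hilbert spaces. We write $\lin{\X,\Y}$
for the operators from $\X$ to $\Y$, with inner product $\ip{A}{B}=\tr(A^*B)$ and
norm $\norm{\cdot}_2$, and we abbreviate $\lin{\X,\X}$ to $\lin{\X}$. For
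$x\in\{0,1\}^k$ and $S\subseteq\{1,\ldots,k\}$, we write $|x|=\sum_i x_i$ and
$x^S=\prod_{i\in S}x_i$.

\subsection*{Tests and their values}

Until Section~\ref{sec:many}, a \emph{test} has one round. It consists of a
density operator $\rho$ on $\X\otimes\Z$ and a measurement $\{P_0,P_1\}$ on
$\Y\otimes\Z$, with outcome 1 meaning that Bob passes. A strategy is a channel
$\Phi:\lin{\X}\to\lin{\Y}$. Restricting $\X$ to the support of $\tr_\Z(\rho)$ has
no effect on what Bob can achieve, so we assume that $\tr_\Z(\rho)$ is positive
definite.

Identify $M\in\lin{\X,\Y}$ with the vector $\sum_i M\ket{i}\otimes\ket{i}$. By
\cite[Lemma 1]{MW}, there are positive semidefinite operators $Q_0,Q_1$ on this
space such that a channel with Kraus operators $M_j$ produces outcome $y$ with
probability $\sum_j\ip{M_j}{Q_yM_j}$. Their sum
$Q_0+Q_1=\I_\Y\otimes\overline{\tr_\Z(\rho)}$ is positive definite. For $k$
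parallel copies, the outcome string $y_1\cdots y_k$ corresponds to
$Q_{y_1}\otimes\cdots\otimes Q_{y_k}$.

With each $p\in[0,1]$ we associate the numbers
\begin{equation}\label{eq:param}
q=\sqrt{1-p},\qquad a=\frac{1+q}{2},\qquad b=\frac{1-q}{2},\qquad r=\frac ba .
\end{equation}
Thus $a+b=1$ and $p=4ab=4r/(1+r)^2$, and $r$ increases from 0 to 1 with $p$.

\subsection*{Weak coin flipping}

The following theorem is used only in Section~\ref{sec:many}. A party who detects
cheating is understood to declare itself the winner.

\begin{theorem}[Mochon \cite{Mochon}; see \cite{ACGKM}]\label{thm:wcf}
For every $\eta>0$ there is a two-party quantum protocol, with finitely many
finite-dimensional messages, at the end of which each party decides who has won,
such that:
\begin{enumerate}
\item If both parties are honest, their decisions agree with certainty, and each
  wins with probability $1/2$.
\item An honest party decides that its opponent has won with probability at most
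  $1/2+\eta$, whatever the opponent does.
\end{enumerate}
\end{theorem}

\section{Interactive measurements and safe operators}

It will be more convenient to work with Bob's Kraus operators than with his
channel. Fix a test. For an auxiliary space $\W$ and $M\in\lin{\X,\Y\otimes\W}$,
define the seminorm
\[
N(M)=\norm{\bigl(\sqrt{P_0}\otimes\I_\W\bigr)(M\otimes\I_\Z)\sqrt{\rho}\,}_2 ,
\]
with tensor factors ordered in the evident way. If $M=\sum_jM_j\otimes\ket{j}$,
then $N(M)^2=\sum_j\ip{M_j}{Q_0M_j}$. When $M$ is an isometry this is the failure
probability of a strategy, so $q\leq N(M)\leq1$. Our first lemma extends the
lower bound to operators that are not isometries.

\begin{lemma}\label{lem:iso}
If the test has value at most $p$, and $\kappa^2\I\leq M^*M\leq\I$ with
$0\leq\kappa\leq1$, then
\[
N(M)\geq\frac{1+\kappa}{2}\,q-\frac{1-\kappa}{2}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=(1+\kappa)/2$ and $\beta=(1-\kappa)/2$. After enlarging $\W$ if
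necessary, write $M=V\sqrt{M^*M}$ with $V$ an isometry. Each eigenvalue of
$\sqrt{M^*M}$ lies in $[\alpha-\beta,\alpha+\beta]$, and so equals
$\alpha\omega+\beta\omega'$ for complex numbers $\omega,\omega'$ of modulus 1.
Hence $M=\alpha U+\beta U'$ for isometries $U$ and $U'$, and
$N(M)\geq\alpha N(U)-\beta N(U')\geq\alpha q-\beta$.
\end{proof}

Call $M\in\lin{\X,\Y}$ \emph{safe} if $N(M)=0$. The safe operators form the
subspace $\K=\ker(Q_0)$. For a given $k$, let $\K_t$ be the span of the products
$M_1\otimes\cdots\otimes M_k$ in which at least $t$ factors are safe.

\begin{lemma}\label{lem:kraus}
A channel passes at least $t$ of $k$ copies with certainty if and only if all of
its Kraus operators lie in $\K_t$.
\end{lemma}

\begin{proof}
The channel succeeds if and only if, for every set $S$ of $k-t+1$ copies, the
probability of failing all copies in $S$ is zero. This says that each Kraus
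operator is annihilated by the tensor product having $Q_0$ at the positions in
$S$ and $Q_0+Q_1$ elsewhere. The support of that product has $\K^\perp$ at the
positions in $S$ and the whole space elsewhere. Expanding
$(\K\oplus\K^\perp)^{\otimes k}$, we see that the condition holds for every $S$
exactly when all components with more than $k-t$ factors $\K^\perp$ vanish.
\end{proof}

We now define the test $G_p$, for $0<p<1$.
\begin{enumerate}
\item Alice prepares two qubits in the state
  $u=\sqrt a\,\ket{00}+\sqrt b\,\ket{11}$ and sends the first to Bob.
\item Bob returns a bit $d$ and a qubit.
\item Alice measures the returned qubit and her own with respect to
  $\{\I-v_dv_d^*,\,v_dv_d^*\}$, where
  \[
  v_0=\sqrt b\,\ket{00}+\sqrt a\,\ket{11},\qquad v_1=\ket{11}.
  \]
  Bob passes on the second outcome.
\end{enumerate}
If $d$ is fixed to 0, this test belongs to the family of \cite{AMR}. The option
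$d=1$ does not help Bob in a single copy, but it is what makes large thresholds
possible.

The value of $G_p$ is $p$. Indeed, returning the qubit untouched with $d=0$
passes with probability $|\ip{v_0}{u}|^2=4ab=p$. For the upper bound, let
$A=\operatorname{diag}(2b,2a)$ act on Alice's qubit. The numbers
$v_d^*(\I\otimes A^{-1})v_d$ equal $1$ and $1/(2a)\leq1$, so
$v_dv_d^*\leq\I\otimes A$ for both values of $d$. Alice's reduced state is always
$\operatorname{diag}(a,b)$, in which $A$ has expectation $4ab$.

Two safe operators for $G_p$, with the first tensor factor holding $d$, are
\begin{equation}\label{eq:safe}
K_0=\ket0\otimes\operatorname{diag}(1,1/r)
\qquad\text{and}\qquad
K_1=\ket1\otimes\operatorname{diag}(0,1/r),
\end{equation}
because $K_d\otimes\I$ maps $u$ to a multiple of $\ket d\otimes v_d$.

\section{Optimal correlations among one-round tests}

\subsection*{Analysis for passing at least one test}

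It was shown in \cite{MW} that minimum outcome probabilities, unlike maximum
ones, need not be multiplicative. The next theorem gives the lower bound that
takes the place of multiplicativity.

\begin{theorem}\label{thm:one}
Let $k$ tests with values $p_1,\ldots,p_k$ be run in parallel, and let
$a_i=(1+\sqrt{1-p_i})/2$. Every strategy fails all of them with probability at
least
\[
\max\{0,\;2a_1\cdots a_k-1\}^2 .
\]
If $0<p_i<1$ for all $i$, this bound is attained for the tests
$G_{p_1},\ldots,G_{p_k}$. Consequently
\[
p(1,k)=4\cdot2^{-1/k}\bigl(1-2^{-1/k}\bigr).
\]
\end{theorem}

\begin{proof}
First let $k=2$, put $q_i=\sqrt{1-p_i}$, and fix a joint strategy $\Phi$. Define
a completely positive map $\Psi:\lin{\X_1}\to\lin{\Y_1}$ as follows: prepare the
state of the second test, apply $\Phi$, perform the measurement of the second
test, and retain only the branch in which that test is failed.

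For a density operator $\sigma$ on $\X_1$, the number $\tr(\Psi(\sigma))$ is the
failure probability in the second test of the strategy
$X\mapsto\tr_{\Y_1}(\Phi(\sigma\otimes X))$. It therefore lies in $[q_2^2,1]$.
Writing $\Psi(X)=\tr_\W(MXM^*)$, we conclude that $q_2^2\I\leq M^*M\leq\I$. The
probability of failing both tests is $N(M)^2$, where $N$ refers to the first
test, and Lemma~\ref{lem:iso} gives
\[
N(M)\geq\frac{1+q_2}{2}\,q_1-\frac{1-q_2}{2}=2a_1a_2-1.
\]
Regard the two tests as a single test, which Bob fails when he fails both. We
have shown that its parameter $a$ in \eqref{eq:param} is at least $a_1a_2$. The
bound for all $k$ follows by induction.

For tightness we use diagonal strategies, as in \cite{AMR}. Bob answers $d=0$ in
every copy and applies a unitary $\ket{x}\mapsto\omega_x\ket{x}$ to the $k$
questions. Each pair of qubits stays in the span of $\ket{00}$ and $\ket{11}$,
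where the failing vector is $\sqrt{a_i}\ket{00}-\sqrt{b_i}\ket{11}$ with
$b_i=1-a_i$. The amplitude for failing every test is thus
\[
\sum_x(-1)^{|x|}\omega_x\,\mu(x),\qquad
\mu(x)=\prod_ia_i^{1-x_i}b_i^{x_i}.
\]
The numbers $\mu(x)$ sum to 1, and the largest is $\mu(0)=a_1\cdots a_k$. If
$\mu(0)>1/2$, Bob sets all other terms against this one and obtains
$2\mu(0)-1$. Otherwise the numbers $\mu(x)$ are the side lengths of a closed
polygon, and he can make the sum vanish.

Finally, for identical tests the bound is zero exactly when $a\leq2^{-1/k}$,
which gives the formula for $p(1,k)$.
\end{proof}

\subsection*{A universal test}

Call a function on $\{0,1\}^k$ \emph{$m$-representable} if it is a finite sum of
terms $x^Sf(x)^2$, where each $S$ is an arbitrary subset of $\{1,\ldots,k\}$ and
each $f$ is a real polynomial of degree at most $m$. Note that the size of $S$ is
not limited.

\begin{theorem}\label{thm:universal}
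Let $0<p<1$ and $1\leq t\leq k$, and let $r$ be given by \eqref{eq:param}. The
following are equivalent.
\begin{enumerate}
\item Some test of value at most $p$ can be hedged $t$ out of $k$.
\item The function $x\mapsto r^{2|x|}$ on $\{0,1\}^k$ is $(k-t)$-representable.
\item The test $G_p$ can be hedged $t$ out of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $m=k-t$. It is clear that 3 implies 1.

\emph{2 implies 3.} In each term $x^Sf(x)^2$ of the representation we may take
$f$ to be multilinear and, by setting $x_i=1$ for $i\in S$, independent of the
variables in $S$. To this term associate the Kraus operator
\[
M_{S,f}=\ket{1_S}\otimes\sum_xr^{-|x|}\,x^Sf(x)\,\ket x\bra x ,
\]
where $1_S$, the indicator string of $S$, lists Bob's answer bits. The
representation states precisely that $\sum M_{S,f}^*M_{S,f}=\I$, so these
operators define a channel. If $f$ is a monomial $x^{S'}$, then $M_{S,f}$ is a
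tensor product whose $i$th factor is $K_1$ for $i\in S$ and $K_0$ for
$i\notin S\cup S'$, with $K_0$ and $K_1$ as in \eqref{eq:safe}. At most
$|S'|\leq m$ factors are unsafe. By linearity every $M_{S,f}$ lies in $\K_t$, and
Lemma~\ref{lem:kraus} applies.

\emph{1 implies 2.} We first find positive semidefinite $C_0,C_1\in\lin{\X}$ such
that
\begin{equation}\label{eq:C}
\tr(C_0)=1,\qquad\tr(C_1)=r^2,\qquad
\norm{M\sqrt{C_0}}_2\leq\norm{M\sqrt{C_1}}_2\quad\text{for all }M\in\K .
\end{equation}
Consider the convex cone of operators $\sum_jM_j^*M_j$ with all $M_j\in\K$. It is
disjoint from the open convex set of Hermitian $H$ with $r^2\I<H<\I$. For if it
were not, then $M=\sum_jM_j\otimes\ket j$ would satisfy the hypothesis of
Lemma~\ref{lem:iso} for some $\kappa>r$, and we would have
\[
0=2N(M)\geq(1+\kappa)q-(1-\kappa)=(1+q)(\kappa-r)>0 .
\]
There is therefore a nonzero Hermitian $C$ such that $\ip CH\leq0$ on the cone
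and $\ip CH\geq0$ whenever $r^2\I\leq H\leq\I$. Let $C=C_+-C_-$ be its
decomposition into positive and negative parts. Choosing $H$ to be $r^2$ on the
support of $C_+$ and 1 on the orthogonal complement gives
$\tr(C_-)\leq r^2\tr(C_+)$. In particular $C_+\neq0$, and we may rescale so that
$\tr(C_+)=1$. Take $C_0=C_+$, and obtain $C_1$ by adding to $C_-$ the nonnegative
multiple of $\I$ that makes its trace $r^2$. Since $\ip{C}{M^*M}\leq0$ for safe
$M$, this proves \eqref{eq:C}.

Next define linear maps $R_0,R_1$ on the Hilbert space $\lin{\X,\Y}$ by
$R_z(M)=M\sqrt{C_z}$. By \eqref{eq:C}, the rule $R_1(M)\mapsto R_0(M)$ is a
well-defined contraction on $R_1(\K)$. Extend it by zero on the orthogonal
complement to a contraction $L$, and put
\[
E(z)=(1-z)R_0+z\,LR_1,\qquad F=\sqrt{\I-L^*L}\;R_1 .
\]
These maps have two properties. First,
\begin{equation}\label{eq:split}
R_z^*R_z=E(z)^*E(z)+z\,F^*F\qquad\text{for }z\in\{0,1\}.
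\end{equation}
Second, if $M$ is safe then $E(z)(M)=R_0(M)$ does not depend on $z$.

Now let $M_j$ be the Kraus operators of a strategy that hedges $t$ out of $k$.
Using $\sum_jM_j^*M_j=\I$, and then \eqref{eq:split} in each tensor factor, we
obtain
\[
r^{2|x|}=\tr\Bigl(\bigotimes_iC_{x_i}\Bigr)
=\sum_j\Bigl\lVert\Bigl(\bigotimes_iR_{x_i}\Bigr)(M_j)\Bigr\rVert_2^2
=\sum_S\sum_jx^S\,\norm{E_S(x)(M_j)}_2^2 ,
\]
where $E_S(x)$ is the tensor product with $i$th factor $F$ for $i\in S$ and
$E(x_i)$ for $i\notin S$. Applied to a product operator, $E_S(x)$ yields a result
that is affine in each $x_i$ and independent of $x_i$ whenever the $i$th factor
is safe. By Lemma~\ref{lem:kraus}, the entries of $E_S(x)(M_j)$ are therefore
polynomials in $x$ of degree at most $m$. The squared norm is the sum of the
squares of their real and imaginary parts, which is the required representation.
\end{proof}

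For fixed $p$, $t$ and $k$, condition 2 is a single semidefinite feasibility
problem, with no reference to the unknown test or its dimension. We will use the
following consequence of it. Only the terms with $S=\varnothing$ contribute at
$x=0$. If $f_1,f_2,\ldots$ are the polynomials in those terms, then
$\sum_jf_j(0)^2=1$ and $\sum_jf_j(x)^2\leq r^{2|x|}$. By the Cauchy--Schwarz
inequality, the polynomial $f=\sum_jf_j(0)f_j$ satisfies
\begin{equation}\label{eq:poly}
\deg(f)\leq k-t,\qquad f(0)=1,\qquad|f(x)|\leq r^{|x|}\quad
\text{for all }x\in\{0,1\}^k .
\end{equation}

\subsection*{An example in which Bob fails at most once}

We first explain why the tests of \cite{MW,AMR} cannot give Bob a majority. In
those tests $P_1$ has rank one and $\rho=uu^*$ is pure. The map
$M\mapsto(M\otimes\I)u$ is injective, because $\tr_\Z(\rho)$ is positive
definite, and hence $\dim(\K)\leq1$.

\begin{proposition}
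A test with value less than 1 and $\dim(\K)\leq1$ cannot be hedged $t$ out of $k$
for any $t>k/2$. In particular, the largest number of passes that Bob can
guarantee in $k$ copies of the test of \cite{MW} is $\lfloor k/2\rfloor$.
\end{proposition}

\begin{proof}
Let $K$ span $\K$. As the value is less than 1, no multiple of $K$ is an
isometry, so there is a linear functional $\varphi$ on $\lin{\X}$ with
$\varphi(\I)=1$ and $\varphi(K^*K)=0$. Two products that each have more than
$k/2$ safe factors have safe factors in a common position. Hence
$\varphi^{\otimes k}(M^*M)=0$ for all $M\in\K_t$, and operators in $\K_t$ cannot
satisfy $\sum_jM_j^*M_j=\I$. For the test of \cite{MW}, Bob attains
$\lfloor k/2\rfloor$ by treating the copies in pairs.
\end{proof}

The test $G_p$ escapes this obstruction. For example, if $r^3+3r=2$ then on
$\{0,1\}^3$ we have
\[
r^{2|x|}=\bigl(1-(1-r)|x|\bigr)^2
+\frac{(1-r^2)^3}{3}\sum_{l=1}^3(1-x_l)^2\prod_{i\neq l}x_i ,
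\]
so $G_p$ can be hedged 2 out of 3 for $p=4r/(1+r)^2\approx0.936$. This identity
is the case $k=3$ of the construction in the next proof.

\begin{theorem}\label{thm:allbutone}
Let $k\geq2$ and $0<p<1$. Some test of value at most $p$ can be hedged $k-1$ out
of $k$ if and only if $k(1-r)\leq1+r^k$.
\end{theorem}

\begin{proof}
For necessity, let $f$ be as in \eqref{eq:poly}. It is affine, it equals 1 at the
origin, and it is at most $r$ at each string of weight one. Hence
$-r^k\leq f(1,\ldots,1)\leq1-k(1-r)$.

For sufficiency, note that $r^k+kr$ increases with $r$, so we may assume that
$k(1-r)=1+r^k$. Put $\lambda=1-r$ and $c=1-r^2$. As $k\lambda\geq1$, we have
$r^k\leq e^{-k\lambda}\leq1/e$, and therefore
\begin{equation}\label{eq:kc}
kc\leq2k\lambda\leq2+2/e<11/4 .
\end{equation}
Write $w=|x|$. Since $\binom wj=\sum_{|S|=j}x^S$ and $k-w=\sum_i(1-x_i)^2$, the
functions $\binom wj(k-w)$ and $\binom wj(k-w)^2$ are 1-representable. By
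Theorem~\ref{thm:universal}, it is enough to express
\[
g(w)=r^{2w}-(1-\lambda w)^2
\]
on $\{0,\ldots,k\}$ as a nonnegative combination of these functions.

The function $g$ vanishes at $0$, $1$ and $k$. Expanding $g(w)/(k-w)$ on
$\{0,\ldots,k-1\}$ in the basis of binomial coefficients, we can thus write
\[
g(w)=(k-w)\sum_{j=2}^{k-1}(-1)^j\gamma_j\binom wj\qquad(0\leq w\leq k)
\]
for real numbers $\gamma_j$. Set $\gamma_k=0$. We have
$r^{2w}=\sum_j(-c)^j\binom wj$ and
$(k-w)\binom wj=(k-j)\binom wj-(j+1)\binom w{j+1}$. Comparing coefficients of
$\binom w{j+1}$ gives
\begin{equation}\label{eq:rec}
(j+1)\gamma_j+(k-j-1)\gamma_{j+1}=c^{j+1}\qquad(2\leq j\leq k-1).
\end{equation}
As $kc<4$, downward induction on $j$ shows that
\begin{equation}\label{eq:gam}
0\leq\gamma_j\leq\frac{c^{j+1}}{j+1}\qquad(2\leq j\leq k).
\end{equation}
Pair each even index $j$ with $j+1$, using
\[
\gamma_j\binom wj-\gamma_{j+1}\binom w{j+1}
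=\binom wj\frac{\delta_j+\gamma_{j+1}(k-w)}{j+1},
\qquad\delta_j=(j+1)\gamma_j-(k-j)\gamma_{j+1}.
\]
It remains to check that $\delta_j\geq0$ for even $j$ with $2\leq j\leq k-1$.

For $j\geq4$, \eqref{eq:kc} and \eqref{eq:gam} give
$(k-j)\gamma_{j+1}\leq c^{j+1}/2$. Then \eqref{eq:rec} gives
$(j+1)\gamma_j\geq c^{j+1}/2$, so $\delta_j\geq0$. In particular
$\gamma_4\geq c^5/10$ when $k\geq5$.

For $j=2$ we have $\delta_2=c^3-(2k-5)\gamma_3$. If $k=3$ then $\gamma_3=0$. If
$k\geq4$, then \eqref{eq:rec} and the bound on $\gamma_4$ give
$4\gamma_3\leq c^4(1-(k-4)c/10)$. With $y=kc<11/4$ we compute
\[
(2k-5)\,c\left(1-\frac{(k-4)c}{10}\right)
=2y-\frac{y^2}{5}-\Bigl(5-\frac{13y}{10}\Bigr)c-2c^2
\leq2y-\frac{y^2}5<4 ,
\]
and so $\delta_2\geq0$.
\end{proof}

\subsection*{Analysis for general thresholds}

\begin{theorem}\label{thm:rate}
If a test of value $p$ can be hedged $t$ out of $k$, then
$t\leq(1-\sqrt{1-p})\,k$. Moreover, for $1\leq t<k$ and $\tau=t/k$,
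\[
1-(1-\tau)^2\;\leq\;p(t,k)\;\leq\;\min\left\{4\tau,\;1-\frac{(1-\tau)^2}{9}\right\}.
\]
\end{theorem}

\begin{proof}
The first claim is trivial if $t=0$ or $p\in\{0,1\}$. Otherwise take a
multilinear $f$ as in \eqref{eq:poly}. For a complex variable $\zeta$, let
$A=\sqrt a+\sqrt b\,\zeta$ and $B=\sqrt b-\sqrt a\,\zeta$, and define the
polynomial
\[
h(\zeta)=\sum_xf(x)\,(A^2)^{k-|x|}\,(-B^2/r)^{|x|}.
\]
It has three properties:
\begin{enumerate}
\item $|h(\zeta)|\leq(|A|^2+|B|^2)^k=(1+|\zeta|^2)^k$, by the bound on $f$.
\item $h(\sqrt r)=(1+r)^k$, because at this point $B=0$ and $A^2=1/a=1+r$.
\item $h$ is divisible by $\zeta^t$. Indeed, a monomial $x^S$ of $f$ contributes
  a multiple of $(A^2-B^2/r)^{k-|S|}$, where $k-|S|\geq t$, and $A^2-B^2/r$
  vanishes at $\zeta=0$.
\end{enumerate}
The maximum modulus principle, applied to $h(\zeta)/\zeta^t$ on the disc
$|\zeta|^2\leq s$, gives
\[
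(1+r)^k\,r^{-t/2}\leq(1+s)^k\,s^{-t/2}\qquad\text{for all }s\geq r .
\]
The logarithmic derivative of the right side at $s=r$ is therefore nonnegative,
that is, $k/(1+r)\geq t/(2r)$. Hence $t\leq2bk=(1-\sqrt{1-p})\,k$, which also
gives the lower bound on $p(t,k)$.

For the first upper bound, Bob forms $t$ groups of $\ell=\lfloor k/t\rfloor$
copies and passes at least one copy in each. By Theorem~\ref{thm:one} and the
inequality $2^{1/\ell}\leq1+1/\ell$,
\[
p(t,k)\leq p(1,\ell)\leq4(1-2^{-1/\ell})\leq\frac4{\ell+1}<4\tau .
\]
For the second, he forms $k-t$ groups of size at most $\ell=\lceil k/(k-t)\rceil$,
fills up the smaller groups with copies that he simulates himself, and fails at
most once in each group. Theorem~\ref{thm:allbutone} allows this with
$r=1-1/\ell$, for which $\sqrt{1-p}=1/(2\ell-1)\geq(1-\tau)/3$.
\end{proof}

\section{Correlations among tests with many rounds}\label{sec:many}

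We now allow any finite number of rounds, each consisting of a question and an
answer. In a parallel execution, Bob receives all $k$ questions of a round before
he gives the $k$ answers of that round.

\subsection*{An example approaching the trivial bound}

\begin{theorem}\label{thm:many}
For all $\tau\in(0,1)$ and $\varepsilon>0$ there is a many-round test of value at
most $\tau+\varepsilon$ such that, for every $k$, Bob can pass exactly
$\lfloor\tau k\rfloor$ of $k$ copies with certainty.
\end{theorem}

The idea is for Bob to make two copies of Alice flip a coin against each other.
Relaying messages in this way is the familiar man-in-the-middle attack; see
\cite{WHBT} for other difficulties in composing weak coin flips. Sequences of
weak coin flips have been used before for unbalanced coins and leader election
\cite{CK,AS,Ganz}, and rounding one binary digit at a time is a standard device
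(see \cite{Doerr}).

\begin{proof}
Choose an integer $D\geq1$ and $\eta>0$ with $2^{-D}+2\eta\leq\varepsilon$, and
fix the protocol of Theorem~\ref{thm:wcf} for this $\eta$. In the following test
Alice maintains a classical \emph{balance} for Bob.
\begin{enumerate}
\item Bob names an initial balance, which must be a multiple of $2^{-D}$ between
  0 and $2^{-D}\lceil2^D\tau\rceil$.
\item For $j=D,D-1,\ldots,1$, Bob chooses one of the two roles in the protocol,
  and Alice plays the other honestly, using fresh registers. If the balance is
  an odd multiple of $2^{-j}$, she adds $2^{-j}$ to it when she decides that Bob
  has won, and subtracts $2^{-j}$ otherwise. She then announces the balance.
\item Bob passes if the final balance is 1.
\end{enumerate}
Each message of the protocol occupies one round. If the message is Alice's, it is
her question and she discards the answer. If it is Bob's, it is his answer to a
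dummy question.

After stage $j$ the balance is a multiple of $2^{-j+1}$ in $[0,1]$, so the final
balance is 0 or 1. Conditioned on Alice's classical record at the start of a
stage, Bob's behavior in that stage is a strategy against an honest party in the
protocol. The expected increase of the balance in stage $j$ is thus at most
$2\eta\,2^{-j}$. The passing probability is the expected final balance, which is
at most $\tau+2^{-D}+2\eta$.

Against $k$ copies, Bob names initial balances with sum $\lfloor\tau k\rfloor$,
and he keeps this sum fixed as follows. At the start of stage $j$ all balances
are multiples of $2^{-j}$ and their sum is an integer, so an even number of them
are odd multiples. Bob pairs up these copies, chooses opposite roles within each
pair, and in each round returns the question of each copy as his answer to its
partner. The two copies of Alice then carry out an honest execution of the
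protocol with each other, and exactly one of them decides that her opponent has
won. One balance rises by $2^{-j}$ and the other falls by $2^{-j}$. The unpaired
balances do not change. At the end, exactly $\lfloor\tau k\rfloor$ balances
equal 1.
\end{proof}

\subsection*{Analysis for a fixed test}

The product argument for minimum probabilities breaks down in \cite{MW} because a
dual solution need not be positive semidefinite. Positivity can be restored by
charging Bob only a small amount for each failure.

\begin{theorem}\label{thm:gap}
For every many-round test of value $p\in(0,1)$ there is an $s\in(0,1)$ such that,
for every $k$ and every strategy, the number $W$ of copies passed satisfies
$\mathbb{E}[(1-s)^W]\geq(1-sp)^k$. Consequently, whenever the test can be hedged
$t$ out of $k$,
\[
\frac tk\leq\frac{\log(1-sp)}{\log(1-s)}<p .
\]
\end{theorem}

\begin{proof}
Describe Alice by isometries $V_j:\Y_{j-1}\otimes\Z_{j-1}\to\X_j\otimes\Z_j$ for
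$j=1,\ldots,n$, with $\Y_0=\Z_0=\mathbb{C}$, followed by a measurement
$\{P_0,P_1\}$ on $\Y_n\otimes\Z_n$. Let
$\Lambda_j(\sigma)=\tr_{\X_j}(V_j\sigma V_j^*)$. Shrinking $\Z_1,\ldots,\Z_n$ in
turn, we may assume that each $\Lambda_j(\I)$ is positive definite.

We use the standard semidefinite program for such interactions
\cite{KW,ACGKM}. The states $\sigma_j$ on $\Y_j\otimes\Z_j$ that Bob can produce
in successive rounds are exactly the positive semidefinite solutions of
\[
\sigma_0=1,\qquad\tr_{\Y_j}(\sigma_j)=\Lambda_j(\sigma_{j-1})\quad(1\leq j\leq n),
\]
and $p$ is the maximum of $\ip{P_1}{\sigma_n}$. The choice
$\sigma_j=(\I/\dim\Y_j)\otimes\Lambda_j(\sigma_{j-1})$ is strictly feasible, so
by Slater's theorem the dual optimum equals $p$ and is attained. That is, there
are Hermitian operators $A_j$ on $\Z_j$ with
\[
\I\otimes A_n\geq P_1,\qquad
\I\otimes A_j\geq\Lambda_{j+1}^*(A_{j+1})\quad(1\leq j<n),\qquad
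\Lambda_1^*(A_1)=p .
\]
Choose $s\in(0,1)$ so that $B_j=\I-sA_j$ is positive semidefinite for every $j$.
The maps $\Lambda_j^*$ are unital, so
\[
\I-sP_1\geq\I\otimes B_n\geq0,\qquad
\Lambda_{j+1}^*(B_{j+1})\geq\I\otimes B_j\geq0,\qquad
\Lambda_1^*(B_1)=1-sp .
\]
Inequalities between positive semidefinite operators are preserved by tensor
powers. If $\sigma_1,\ldots,\sigma_n$ now denote the states produced by a
strategy against $k$ copies, it follows that
\[
\mathbb{E}[(1-s)^W]=\ip{(\I-sP_1)^{\otimes k}}{\sigma_n}
\geq\ip{\Lambda_n^*(B_n)^{\otimes k}}{\sigma_{n-1}}
\geq\cdots\geq\Lambda_1^*(B_1)^k=(1-sp)^k .
\]
If $W\geq t$ with certainty, then $(1-s)^t\geq(1-sp)^k$. The strict inequality in
the statement follows from $\log(1-sp)>p\log(1-s)$, which is the strict concavity
of the logarithm.
\end{proof}

Theorems~\ref{thm:many} and~\ref{thm:gap} show that, for $0<t<k$, the infimum of
the values of many-round tests that can be hedged $t$ out of $k$ is $t/k$, and
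that it is not attained. Theorem~\ref{thm:gap} applies in particular to the
honest party of any coin-flipping protocol with finitely many finite-dimensional
messages and optimal cheating probability $P^*<1$. The fraction of wins that a
cheater can guarantee is then bounded away from $P^*$, which settles the question
of \cite{GS}.

\section{Conclusion}

Quantum hedging is governed by different laws for one round and for many. One
round requires $p\geq1-(1-t/k)^2$, and the search for the best test reduces to
the single family $G_p$. With many rounds the only requirement is $p>t/k$. For
two copies the respective thresholds are $2\sqrt2-2$ and $1/2$.

These results bear on the original motivation of \cite{MW}, which was error
reduction for quantum interactive proof systems. Parallel repetition with a
threshold above $pk$ reduces the soundness error exponentially
\cite{Hornby,Molina}. Theorem~\ref{thm:many} shows that, just below that
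threshold, a cheating prover in a many-round system may succeed with probability
exactly 1. Theorem~\ref{thm:rate} shows that two-message systems do not share
this feature: a prover who can guarantee a fraction $\tau$ of the copies passes a
single copy with probability at least $2\tau-\tau^2$.

Three problems remain open. We have closed forms for $p(t,k)$ only at $t=1$ and
$t=k-1$. In between, Theorem~\ref{thm:universal} is exact, but the explicit
estimates of Theorem~\ref{thm:rate} leave constant factors undetermined, and we
do not know the limiting behavior of $p(t,k)$ for fixed $t/k$. We also do not
know whether $G_p$ maximizes the probability of passing $t\geq2$ copies when that
probability is less than 1. Finally, it would be interesting to find the best
value for each fixed number of rounds greater than one.

\end{document}
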